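# Oh's parabolicity criterion from two uses of Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-G. Oh proved sharp criteria for a triangulation of the plane to be circle packing parabolic, and to be recurrent, in terms of the degree excess of its balls. We give a one-page proof of the growth estimates behind both criteria. It uses double counting and two applications of Euler's formula, and it never examines the shape of the boundary of a ball. The same proof extends the recurrence criterion to all connected noncompact triangulated surfaces.

## 1. The theorem and what is new

A *disk triangulation graph* $G$ is the graph of a locally finite simplicial triangulation of the plane. Its triangles are called *faces*. Every edge lies in two faces. The sides opposite a vertex $v$ in the faces at $v$ form a cycle through all the neighbours of $v$, called the *link* of $v$. Degrees need not be bounded.

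By He and Schramm [4, Corollary 0.5], $G$ is the contact graph of a circle packing that fills either the plane or the unit disk, and only one of these cases occurs. Accordingly, $G$ is called *CP parabolic* or *CP hyperbolic*. It is *recurrent* if simple random walk on it is recurrent.

Fix a vertex $o$. Let $B_n$ and $S_n$ be the sets of vertices at distance at most $n$ and exactly $n$ from $o$. Let $E_n$ be the set of edges between $S_n$ and $S_{n+1}$. Put

$$
k_n=\sum_{v\in B_n}(\deg v-6),\qquad a_n=\sum_{j=0}^{n-1}(k_j+6),\qquad a_0=0 .
$$

**Theorem 1** (Oh [8, Theorem 1.5]). *Let $G$ be a disk triangulation graph.*

1. *If $\sum_{n\ge1}1/a_n=\infty$, then $G$ is CP parabolic.*
2. *If $\sum_{n\ge1}1/(a_n+a_{n+1})=\infty$, then $G$ is recurrent.*

As in [8], this follows at once from the classical tests of Rodin–Sullivan and Nash-Williams, together with the following bounds. All the difficulty lies in these bounds.

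**Theorem 2.** *For every disk triangulation graph and every $n\ge1$,*

$$
|S_n|\le a_n\qquad\text{and}\qquad |E_n|\le a_n+a_{n+1}.
$$

### Previous work

He and Schramm [5] proved parabolicity and recurrence when only finitely many degrees exceed 6. They conjectured that a disk triangulation graph of bounded degree is CP parabolic whenever $(k_n)$ is bounded, and Repp [10] proved this. Oh [8] established Theorems 1 and 2 and showed that both series conditions are sharp. His is the only earlier proof of Theorem 1 that I know of.

The obstacle is that a ball can have holes, chords and pinch points. Oh's proof [8, §§3–4] deals with these in four steps.

- It derives a combinatorial Gauss–Bonnet formula with boundary turns from the Gauss–Bonnet theorem for polyhedral surfaces.
- It trims each ball to a "main body" and proves six observations about the boundary cycles and their intersections.
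- It orders those cycles so as to compare their total length with $|S_n|$.
- It bounds $|S_{n+1}|$ by a signed count of "extra edges" along the cycles.

### What is new

The proof below needs none of these steps. We telescope the number of faces with exactly one vertex in the ball, rather than $|S_n|$. This requires only two *lower* bounds on numbers of faces. Each follows from Euler's formula for a connected graph, where holes can only help. Boundary cycles and turning angles therefore never appear, and no result of [8] or [10] is used. The argument also shows that Theorem 2 and the recurrence criterion do not require planarity (Theorem 3), which appears to be new.

The ingredients are standard. Layer-by-layer face counts with Euler's formula appear, under pointwise degree assumptions, in Angel–Benjamini–Horesh [1] and Faria–Klein–Stehlík [3]. The union of the faces meeting $B_{n-1}$, used below, is the usual notion of a ball for random triangulations (see, for example, [2]) and is a "quasi-ball" in [9].

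## 2. Proof of Theorem 2

For $n\ge0$, let $x_n,y_n,z_n$ be the numbers of faces with exactly one, two and three vertices in $B_n$, respectively. Set $x_{-1}=0$. Call a vertex of $S_{n+1}$ a *peak* if all its neighbours lie in $B_n$, and let $p_n$ be the number of peaks in $S_{n+1}$.

### Step 1: double counting

We have

$$
\sum_{v\in B_n}\deg v=x_n+2y_n+3z_n,\qquad |E_n|=x_n+y_n,\qquad |S_{n+1}|\le x_n+p_n. \tag{1}
$$

The first identity holds because $v$ lies in $\deg v$ faces.

For the second, each edge of $E_n$ lies in two faces. The faces counted by $x_n+y_n$ have two edges in $E_n$, and the other faces have none.

For the inequality, suppose $w\in S_{n+1}$ is not a peak. Its link is a cycle with vertices both in and outside $B_n$, so at least two edges of the link have exactly one end in $B_n$. Hence $w$ lies in at least two of the faces counted by $x_n$. Each such face has only two vertices outside $B_n$, so there are at most $x_n$ such vertices $w$.

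### Step 2: Euler's formula, twice

**Lemma.** *Put $c_n=2|B_n|-2$. For every $n\ge0$,*

$$
y_n+z_n-c_n\ \ge\ 2p_n, \tag{A}
$$

$$
z_n-c_n\ \ge\ -x_{n-1}. \tag{B}
$$

*Proof.* Let $H$ be a connected subgraph of $G$ with vertex set $B_n$ and with $m$ edges. Suppose its complement in the plane has at least $r$ bounded regions. Euler's formula gives $m\ge|B_n|-1+r$, that is,

$$
2m\ge c_n+2r. \tag{2}
$$

*Proof of (A).* Let $H$ be the subgraph induced by $B_n$, which is connected. Counting incidences between its edges and the faces of $G$ gives $2m=y_n+3z_n$.

The bounded regions of $H$ include the interiors of the $z_n$ faces. For each peak $w\in S_{n+1}$, they also include the inside of the link of $w$, which contains $w$ and no other vertex. These regions are distinct. So (2) gives

$$
y_n+3z_n\ge c_n+2(z_n+p_n),
$$

which is (A).

*Proof of (B).* For $n=0$ both sides vanish. For $n\ge1$, let $f$ be the number of faces with a vertex in $B_{n-1}$, and let $H$ be the union of their boundaries. All vertices of these faces lie in $B_n$, so $f\le z_n$. The graph $H$ contains every edge with an end in $B_{n-1}$, so it is connected and has vertex set $B_n$.

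An edge with an end in $B_{n-1}$ lies in two of the $f$ faces. Any other edge of $H$ is the side opposite the $B_{n-1}$-vertex in a face counted by $x_{n-1}$. So at most $x_{n-1}$ edges of $H$ lie in only one of the $f$ faces, and $2m\le3f+x_{n-1}$. The interiors of the $f$ faces are bounded regions of $H$, so (2) gives

$$
3f+x_{n-1}\ge c_n+2f.
$$

Since $f\le z_n$, this proves (B). ∎

### Step 3: adding up

By (1), $k_n+6=x_n+2y_n+3z_n-3c_n$. Group the terms in two ways and apply the Lemma:

$$
k_n+6=x_n+2(y_n+z_n-c_n)+(z_n-c_n)\ \ge\ x_n-x_{n-1}+4p_n, \tag{3}
$$

$$
k_n+6=|E_n|+(y_n+z_n-c_n)+2(z_n-c_n)\ \ge\ |E_n|-2x_{n-1}. \tag{4}
$$

Let $n\ge1$. Summing (3) over the indices $0,\dots,n-1$ and using (1) gives

$$
a_n\ \ge\ x_{n-1}+4p_{n-1}\ \ge\ |S_n|.
$$

In particular $x_{n-1}\le a_n$, so (4) gives

$$
|E_n|\ \le\ (k_n+6)+2a_n\ =\ a_n+a_{n+1}.
$$

This proves Theorem 2. ∎

*Example.* In the regular triangular lattice, $x_n=6(n+1)$, $y_n=6n$, $z_n=6n^2$, $p_n=0$, $c_n=6n^2+6n$ and $a_n=6n$. Equality holds in (A), (B) and Theorem 2.

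## 3. Proof of Theorem 1

The two classical tests are as follows.

- **Rodin–Sullivan [11].** If $\sum_{n\ge1}1/|S_n|=\infty$, then the disk triangulation graph $G$ is CP parabolic.
- **Nash-Williams [7].** An infinite, connected, locally finite graph with $\sum_{n\ge1}1/|E_n|=\infty$ is recurrent.

By Theorem 2, the numbers $a_n$ with $n\ge1$ are positive, and

$$
\sum_{n\ge1}\frac1{|S_n|}\ge\sum_{n\ge1}\frac1{a_n},\qquad
\sum_{n\ge1}\frac1{|E_n|}\ge\sum_{n\ge1}\frac1{a_n+a_{n+1}}.
$$

Theorem 1 follows. ∎

Both tests are also quoted in [8]. We recall their standard proofs, to show that neither hides any work.

*The Rodin–Sullivan test.* Suppose $G$ is packed in the unit disk by closed disks $P_v$ of radii $r_v$. Draw the triangulation by joining the centres of tangent disks. Let $K_n$ be the union of the closed faces with a vertex in $B_{n-1}$. A boundary point of $K_n$ is a vertex of $S_n$ or lies on an edge with both ends in $S_n$. Hence $\partial K_n\subset\bigcup_{v\in S_n}P_v$.

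Let $\ell>0$ be the length of the projection of $K_1$ to the real axis. Since $K_n$ is compact and contains $K_1$, every vertical line meeting $K_1$ meets $\partial K_n$. Therefore $\ell\le2\sum_{v\in S_n}r_v$. By Cauchy–Schwarz and comparison of areas,

$$
\frac{\ell^2}{4}\sum_{n\ge1}\frac1{|S_n|}\le\sum_v r_v^2\le1 .
$$

*The Nash-Williams test.* A transient graph carries a unit flow $\theta$ from $o$ to infinity with $\sum_e\theta(e)^2<\infty$ (T. Lyons' criterion; see [6, Theorem 2.11]). The net flow across each $E_n$ is 1, so Cauchy–Schwarz gives $\sum_{e\in E_n}\theta(e)^2\ge1/|E_n|$. The sets $E_n$ are disjoint, so $\sum_n1/|E_n|<\infty$.

## 4. Two complements

This section is not needed for Theorem 1.

### Arbitrary surfaces

**Theorem 3.** *Let $G$ be the graph of a locally finite simplicial triangulation of a connected noncompact surface without boundary. The surface may be nonorientable, and may have any genus and any number of ends. Then $|S_n|\le a_n$ and $|E_n|\le a_n+a_{n+1}$ for all $n\ge1$. In particular, $G$ is recurrent if $\sum_{n\ge1}1/(a_n+a_{n+1})=\infty$.*

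*Proof.* Section 2 used planarity only in (2), which we replace as follows. For a finite set $R$ of faces, let $\partial R$ be the set of edges lying in exactly one face of $R$. This is the mod 2 sum of the boundaries of those faces. It is nonempty whenever $R$ is nonempty, because the dual graph is connected and infinite.

Let $H$ be a connected subgraph with vertex set $B_n$ and $m$ edges. Let $R_1,\dots,R_r$ be pairwise disjoint, nonempty, finite sets of faces with every $\partial R_i$ contained in $H$. A nonempty sum of distinct terms $\partial R_i$ is the boundary of the union of the corresponding $R_i$, so it is nonzero. Thus the $\partial R_i$ are linearly independent in the mod 2 cycle space of $H$. That space has dimension $m-|B_n|+1$, so (2) holds.

For (A), take the $z_n$ single faces and, for each peak in $S_{n+1}$, the set of faces containing it. These sets are disjoint, since a face containing such a peak has its other two vertices in $B_n$. For (B), take the $f$ single faces. The rest of the proof is unchanged, and the Nash-Williams test applies. ∎

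### Oh's hyperbolicity criterion

Oh also proves a companion criterion, using a second Gauss–Bonnet formula and a hole-filling construction [8, §5]. These too can be avoided. The bound on the average degree of a planar graph, which He and Schramm [5] used for linear $g$, is enough.

**Theorem 4** (Oh [8, Theorem 1.10]). *Let $G$ be a disk triangulation graph, and let $g:\mathbb N\to(0,\infty)$ be nondecreasing with $\sum_n g(n)^{-2}<\infty$. Suppose there are $c>0$ and a nonempty finite connected vertex set $U_0$ such that*

$$
\sum_{v\in U}(\deg v-6)\ge c\,g(|U|)
$$

*for every finite connected $U\supset U_0$. Then $G$ is CP hyperbolic and transient.*

*Proof.* Let $dU$ be the set of vertices outside $U$ with a neighbour in $U$. As in [8], we use two theorems of He and Schramm [5]:

- If $G$ is CP parabolic, $h$ is positive and nondecreasing, and $|dU|\ge h(|U|)$ for all finite connected $U\supset U_0$, then $\sum_n h(n)^{-2}=\infty$.
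- If $G$ is recurrent, then it is CP parabolic.

The simple planar graph induced by $U\cup dU$ has at most $3(|U|+|dU|)$ edges, and it contains every edge with an end in $U$. Hence $\sum_{v\in U}\deg v\le6|U|+6|dU|$, which gives $|dU|\ge\frac c6\,g(|U|)$. The first theorem, with $h=cg/6$, shows that $G$ is CP hyperbolic. The second then shows that it is transient. ∎

## References

1. O. Angel, I. Benjamini and N. Horesh, *An isoperimetric inequality for planar triangulations*, arXiv:1604.05863.
2. T. Budzinski, G. Chapuy and B. Louf, *Distances and isoperimetric inequalities in random triangulations of high genus*, arXiv:2311.04005.
3. L. Faria, S. Klein and M. Stehlík, *Odd cycle transversals and independent sets in fullerene graphs*, arXiv:1203.3912.
4. Z.-X. He and O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. 137 (1993), 369–406.
5. Z.-X. He and O. Schramm, *Hyperbolic and parabolic packings*, Discrete Comput. Geom. 14 (1995), 123–149.
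6. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
7. C. St. J. A. Nash-Williams, *Random walk and electric currents in networks*, Proc. Cambridge Philos. Soc. 55 (1959), 181–194.
8. B.-G. Oh, *Some criteria for circle packing types and combinatorial Gauss-Bonnet Theorem*, Trans. Amer. Math. Soc. 375 (2022), 753–797. Numbering follows arXiv:2003.07059.
9. B.-G. Oh, *Sharp isoperimetric inequalities for infinite plane graphs with bounded vertex and face degrees*, arXiv:2009.04394.
10. A. Repp, *Bounded valence excess and the parabolicity of tilings*, Discrete Comput. Geom. 26 (2001), 321–351.
11. B. Rodin and D. Sullivan, *The convergence of circle packings to the Riemann mapping*, J. Differential Geom. 26 (1987), 349–360.
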